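\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Optimal rates for internal aggregation models with multiple sources on Sierpi\'nski gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

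\begin{document}
\maketitle

\begin{abstract}
We compare internal DLA and rotor aggregation with the divisible sandpile for arbitrary initial configurations on the Sierpi\'nski gasket graph. If at most $r^\alpha$ particles, $\alpha=\log3/\log2$, start in a ball of radius $r$, then the Hausdorff distance to the divisible sandpile cluster is $O(\sqrt r)$ in probability for internal DLA, and $O(r^\gamma)$ for rotor aggregation. Here $\gamma<0.268$ is determined by the total variation of harmonic functions. Both orders are attained. The first bound, and a version of the second, hold on a class of strongly recurrent graphs that includes planar Sierpi\'nski carpets. As a consequence, the scaling limit theorem of Freiberg, Heizmann, Kaiser and Sava-Huss extends to all compactly supported measures, with a rate of convergence. We also show that it does not extend to the Abelian sandpile: for one density satisfying their hypotheses, the Abelian sandpile clusters have no limit at all.
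\end{abstract}

\section{Introduction}

In \emph{internal DLA} \cite{DF,LBG}, particles are released one at a time on a graph, and each walks at random until it finds a vacant vertex, where it settles. \emph{Rotor aggregation} replaces the random steps by a deterministic cyclic rule, and the \emph{divisible sandpile} replaces the particles by a fluid that overflows at height one \cite{LP09}. In a fourth model, the \emph{Abelian sandpile} \cite{Dhar}, a vertex with enough chips sends one to each neighbor.

For a single source at the origin of the Sierpi\'nski gasket graph, all four clusters are close to balls. See \cite{HS} for the divisible sandpile, \cite{CHST} for internal DLA, and \cite{CK} for the other two. The best error bounds for internal DLA that we know of are due to Heizmann \cite{Hei}. Up to logarithms, the error for a ball of radius $r$ is at most $r^{1/2}$ on the inside and $r^{1/2+1/(2\alpha)}$ on the outside, where $\alpha=\log3/\log2$. Sublogarithmic fluctuations were conjectured in \cite{CK}; see also \cite{Survey}.

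With multiple sources the limit shape solves an obstacle problem. Levine and Peres \cite{LP10} proved this for the first three models on $\mathbb Z^d$, and Darrow \cite{Dar} gave a rate for internal DLA in the plane under smoothness assumptions. On the gasket $\SG$, Freiberg, Heizmann, Kaiser and Sava-Huss \cite[Theorem 1.1]{FHKS} proved convergence, without a rate, in the following setting. The density $\sigma:\SG\to\N_0$ is bounded, compactly supported and continuous almost everywhere, the set $\{\sigma\ge1\}$ is the closure of its interior, and the configuration on the approximating graph $\SG_n$ is
\begin{equation}\label{eq:floor}
\sigma_n(x)=\big\lfloor\text{mean of $\sigma$ over the two triangles of side $2^{-n-1}$ meeting at }x\big\rfloor .
\end{equation}
They close by proposing to prove that the Abelian sandpile has the same limit. An Abelian sandpile scaling limit does exist on $\mathbb Z^d$ for a single source \cite{PS}, and it is asked in \cite{KSU} on which graphs the four limit shapes agree.

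\textbf{Our contribution.} We remove the regularity assumptions on the sources, find the optimal rates of convergence, and show that the proposed extension to the Abelian sandpile is false. The first three models solve one discrete obstacle problem, up to an error term. Our main step, Proposition \ref{prop:osc}, bounds the local oscillation of the difference of two odometers by a sum over scales of potentials of this error. It uses no information about the shape of the clusters.

\textbf{Main results.} Let $G$ be an infinite connected graph with graph distance $d$, closed balls $B(x,s)$ and effective resistance $R$. We assume that for some $\alpha>1$ and $\zeta>0$, all $x,y\in G$ and all $s\ge1$,
\begin{gather}
C^{-1}s^\alpha\le|B(x,s)|\le Cs^\alpha,\tag{$V_\alpha$}\label{V}\\
R(x,y)\le Cd(x,y)^\zeta,\qquad R\big(x,G\setminus B(x,s)\big)\ge C^{-1}s^\zeta,\tag{$R_\zeta$}\label{R}
\end{gather}
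and we put $\beta=\alpha+\zeta$. These conditions follow from two-sided sub-Gaussian heat kernel bounds with $\beta>\alpha$ \cite{BCK}. They hold on planar Sierpi\'nski carpet graphs \cite{BB}, and on the gasket graph $\SG_0$ with $2^\alpha=3$ and $2^\beta=5$ \cite{Jones}.

A nonzero configuration $\sigma:G\to\N_0$ has \emph{size at most} $r\ge1$ if it is supported in a ball of radius $r$ and has at most $r^\alpha$ particles. Let $\II$, $\RR$ and $\DD$ be the sets of vertices that carry positive mass at the end of internal DLA, rotor aggregation and the divisible sandpile. We write $d_H$ for Hausdorff distance. On a gasket triangle of side $2^j$, the harmonic function with corner values $1,0,0$ has total variation of order $3^{\gamma j}$, for a constant $\gamma\in(0.165,0.268)$; see Lemma \ref{lem:gamma}.

\begin{thm}\label{thm:rates}
There are $C,c,\delta>0$, depending only on $G$, such that the following holds.
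\begin{enumerate}
\item[(a)] If $\sigma$ has size at most $r$ and $1\le\lambda\le r^\delta$, then
\[
\Prob\big[d_H(\II,\DD)>C\lambda^{1/\alpha}\sqrt r\,\big]\le Ce^{-\lambda^2/2}.
\]
\item[(b)] If $\sigma$ has size at most $r$, then $d_H(\RR,\DD)\le Cr^{1-\beta/(2\alpha)}$ for every choice of rotors. On $\SG_0$ we have $d_H(\RR,\DD)\le Cr^\gamma$.
\item[(c)] On $\SG_0$ both orders are attained. For every large $r$, some $\sigma$ of size at most $r$ satisfies $\Prob[d_H(\II,\DD)\ge c\sqrt r\,]\ge c$, and some $\sigma$ of size at most $r$ satisfies $d_H(\RR,\DD)\ge cr^\gamma$ for suitable rotors.
\end{enumerate}
\end{thm}

For a single source at the origin of $\SG_0$, part (a) lowers the outer exponent of \cite{Hei} to $1/2$. The example for internal DLA in (c) is also a single source, so the fluctuations on $\SG_0$ are not sublogarithmic. Hausdorff distance does not detect small holes; Proposition \ref{prop:dom} also restricts where these can occur.

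For the scaling limit, let $\psi^n_x$ be the harmonic spline of level $n$ at $x\in\SG_n$, and let $\Delta_n$ be the combinatorial Laplacian of $\SG_n$. Given a nonzero finite measure $\sigma$ on $\SG$ with compact support, put $\Pi_n\sigma(x)=3^n\int\psi_x^n\,d\sigma$. We normalize the Hausdorff measure $\mu$ so that $\Pi_n\mu=1$. Let $u$ be the smallest continuous function on $\SG$ such that
\begin{equation}\label{eq:obstacle}
u\ge0\qquad\text{and}\qquad 5^n\Delta_nu\le1-\Pi_n\sigma\ \text{ on $\SG_n$ for every }n .
\end{equation}
This is the weak form of the obstacle problem in \cite{FHKS}, up to a constant factor in $u$; Proposition \ref{prop:div} shows that $u$ exists. Put $D=\{u>0\}$ and $S=\overline D\cup\supp\sigma$. For $\sigma_n:\SG_n\to\N_0$ let $\bar\sigma_n=3^{-n}\sum_x\sigma_n(x)\delta_x$. With Euclidean distances, define
\[
\eps_n=d_H(\supp\sigma_n,\supp\sigma)+\min_{0\le k\le n}2^{-k}\big(1+\|\Pi_k\bar\sigma_n-\Pi_k\sigma\|_1\big)^{1/\alpha}.
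\]

\begin{thm}\label{thm:limit}
Suppose that $\bar\sigma_n\to\sigma$ weakly and $\supp\sigma_n\to\supp\sigma$ in Hausdorff distance. Then $\eps_n\to0$. Almost surely, for all large $n$, the clusters on $\SG_n$ started from $\sigma_n$ satisfy
\begin{gather*}
d_H(\DD_n,S)\le C\eps_n,\qquad d_H(\RR_n,S)\le C\big(\eps_n+2^{-(1-\gamma)n}\big),\\
d_H(\II_n,S)\le C\big(\eps_n+2^{-n/2}(\log n)^{1/(2\alpha)}\big).
\end{gather*}
Moreover, almost surely the three odometers divided by $5^n$ converge uniformly to $u$. In particular, for compact $K\subseteq D$, all of $K\cap\SG_n$ is occupied for large $n$.
\end{thm}

This contains the theorem of \cite{FHKS}, with clusters understood as sets of occupied sites. Under their hypotheses $\bar\sigma_n\to\sigma\,d\mu$, the supports converge, and $S$ is the closure of their limit set $D\cup\{\sigma\ge1\}^\circ$. Every compact subset of that set is the union of a compact subset of $D$ and a compact set on which eventually $\sigma_n\ge1$. If $\sigma$ is constant inside each triangle of some fixed side, then $\eps_n=O(2^{-n})$.

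Finally, let $\TT_k\subset\SG$ be the union of the two triangles of side $2^{-k}$ at the origin.

\begin{thm}\label{thm:asm}
There is a bounded function $\sigma:\SG\to\N_0$, with countably many discontinuities and $\{\sigma\ge1\}=\TT_2$, with the following property. For $n\ge3$, let $\mathcal A_n$ be the set of vertices that ever hold a chip in the Abelian sandpile started from \eqref{eq:floor}. Then
\[
\mathcal A_n\subseteq\TT_0\quad\text{if }n\equiv0\pmod4,\qquad (9/8,0)\in\mathcal A_n\quad\text{if }n\equiv3\pmod 4.
\]
In particular, $\mathcal A_n$ does not converge in Hausdorff distance.
\end{thm}

\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes notation and collects facts about Green functions and the gasket. Section \ref{sec:comp} contains the deterministic comparison. Sections \ref{sec:div}, \ref{sec:rotor} and \ref{sec:idla} treat the divisible sandpile, rotor aggregation and internal DLA, and together prove Theorems \ref{thm:rates} and \ref{thm:limit}. Section \ref{sec:asm} proves Theorem \ref{thm:asm}.

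\section{Preliminaries}\label{sec:prelim}

We write $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, $\langle f,g\rangle=\sum_xf(x)g(x)$, $\En(f)=-\langle f,\Delta f\rangle$, and $\nu(A)=\sum_{x\in A}\nu(x)$. Constants $C,c>0$ depend only on $G$. In statements about scaling limits they may also depend on bounds for the masses and supports of the measures involved. Degrees are bounded by \eqref{V}. Since $R\le d$, we have $\zeta\le1$, and hence $\beta<2\alpha$.

\subsection{Internal aggregation models}

\textbf{Divisible sandpile.} Start from a finitely supported $\sigma:G\to[0,\infty)$. A vertex with mass above one shares the excess equally among its neighbors. Let $u[\sigma](x)$ be the total mass sent from $x$ along each edge, let $\nu[\sigma]=\sigma+\Delta u[\sigma]$ be the final mass, and put $\DD[\sigma]=\supp\nu[\sigma]$. The \emph{least action principle} \cite{LP10,HS} says that $u[\sigma]$ is the smallest $f\ge0$ with $\sigma+\Delta f\le1$. By the maximum principle, it is the only finitely supported such $f$ for which equality holds on $\{f>0\}$. Both $u[\sigma]$ and $\nu[\sigma]$ are nondecreasing in $\sigma$.

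\textbf{Internal DLA and rotor aggregation.} Particles are released in any fixed order, and each stops at the first vacant vertex it visits, which may be its starting point. In internal DLA the steps are those of simple random walk. In rotor aggregation, successive departures from a vertex run through its neighbors in a fixed cyclic order, from an arbitrary initial position. Let $U(x)$ be the number of departures from $x$ divided by $\deg x$, and let $\nu$ be the indicator of the cluster. Define the \emph{error} $\xi$ by
\begin{equation}\label{eq:xi}
\langle\xi,f\rangle=\sum_{\text{steps }x\to y}\Big(f(y)-f(x)-\frac{\Delta f(x)}{\deg x}\Big).
\end{equation}

With $\xi=0$ for the divisible sandpile, all three models satisfy
\begin{equation}\label{eq:agg}
\nu=\sigma+\Delta U+\xi,\qquad U\ge0,\qquad0\le\nu\le1,\qquad\nu=1\text{ on }\{U>0\}.
\end{equation}
Mass is conserved and $\supp\sigma\subseteq\supp\nu$. Every $z\in\supp\nu$ is joined to $\supp\sigma$ by a path on which $U>0$, except possibly at $z$. We call $(U,\nu,\xi)$ an \emph{aggregate} and $U$ its \emph{odometer}.

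\subsection{Green functions}

For finite $\Omega\subset G$, let $g_\Omega(\cdot,y)$ vanish outside $\Omega$ and have Laplacian $-\delta_y$ in $\Omega$. Put $\Gr_\Omega f(x)=\langle g_\Omega(\cdot,x),f\rangle$. For $y\in\Omega$ we have $g_\Omega(y,y)=R(y,\Omega^c)$, and $\Delta g_\Omega(\cdot,y)+\delta_y$ is the exit distribution from $\Omega$ of the walk started at $y$. The ratio $g_\Omega(x,y)/g_\Omega(y,y)$ is the probability that the walk from $x$ visits $y$ before leaving $\Omega$.

For any $x,y\in G$, the function $f=g_\Omega(\cdot,x)-g_\Omega(\cdot,y)$ is the voltage of a unit current from $x$ to $y$ when $\Omega^c$ is shorted and grounded. Therefore
\begin{equation}\label{eq:volt}
\|f\|_\infty\le\En(f)\le R(x,y)\le Cd(x,y)^\zeta,\qquad|f(a)-f(b)|\le1\ \text{ for }a\sim b.
\end{equation}
Pairing this with $\Delta F$, for large $\Omega$, shows that every finitely supported $F$ satisfies
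\begin{equation}\label{eq:holder}
|F(x)-F(y)|\le Cd(x,y)^\zeta\|\Delta F\|_1 .
\end{equation}

\begin{lem}\label{lem:pot}
There is $\kappa\in(0,1/2)$ such that, for every ball $B=B(z,s)$ with $s\ge1$:
\begin{enumerate}
\item[(i)] $\En(g_B(\cdot,y))\le Cs^\zeta$ for all $y$, and $\Gr_B1\le Cs^\beta$;
\item[(ii)] if $f\ge0$ on $G$ and $\Delta f\le0$ in $B$, then $f\le2f(z)$ on $B(z,\kappa s)$;
\item[(iii)] the cutoff $\chi_B=2g_B(\cdot,z)/g_B(z,z)$ is at least $1$ on $B(z,\kappa s)$, and $\|\Delta\chi_B\|_1\le Cs^{-\zeta}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), use \eqref{eq:volt} with one point outside $B$, and then \eqref{V}. By \eqref{R} we can choose $\kappa$ so that $R(x,z)\le g_B(z,z)/2$ for $x\in B(z,\kappa s)$. For such $x$, \eqref{eq:volt} gives $g_B(x,z)\ge g_B(z,z)/2$, which yields (iii). It also gives $g_B(x,x)\le g_B(x,z)+R(x,z)\le2g_B(x,z)$. So the walk from $z$ visits $x$ before leaving $B$ with probability at least $1/2$, and (ii) follows by optional stopping.
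\end{proof}

For an aggregate we set
\[
\Phi(x,s)=\max_{B(x,s)}U,\qquad W(x,s)=\|\Gr_{B(x,s)}\xi\|_\infty .
\]
If $f$ is supported in $B=B(x,s)$, then $f=-\Gr_B\Delta f$, so
\begin{equation}\label{eq:W}
|\langle\xi,f\rangle|\le W(x,s)\|\Delta f\|_1 .
\end{equation}
In particular, $W(x',s')\le2W(x,s)$ whenever $B(x',s')\subseteq B(x,s)$.

\subsection{Sierpi\'nski gasket}

As in \cite{FHKS}, $\SG_0$ is the union of the infinite gasket graph with corner $0$, unit edges and one side on the positive horizontal axis, and its mirror image in the vertical axis. It is $4$-regular. We put $\SG_n=2^{-n}\SG_0$ and $\SG=\overline{\bigcup_n\SG_n}$. On $\SG_n$, the graph distance multiplied by $2^{-n}$ is comparable to Euclidean distance.

A \emph{$j$-cell} is one of the basic triangular subgraphs with $2^j$ edges along each side. If two $j$-cells meet at $b$, their union is the graph ball $B(b,2^j)$. This ball has $3^{j+1}+2$ vertices, and only its four \emph{outer corners} have neighbors outside it.

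\textbf{Harmonic functions.} We use the following standard facts \cite{Str}. A function harmonic inside a cell takes, at the midpoint of a side, $2/5$ of each adjacent corner value plus $1/5$ of the opposite one. Let $Q$ be a $j$-cell with corners $q_0,q_1,q_2$, and call $q_0$ its \emph{apex}. Write $\Delta_Q$ for the Laplacian of the subgraph $Q$, and $h_j$ for the harmonic function with corner values $1,0,0$. Then $5^jh_j$ is integer valued and
\begin{equation}\label{eq:flux}
\Delta_Q(5^jh_j)=3^j(\delta_{q_1}+\delta_{q_2}-2\delta_{q_0}).
\end{equation}
The spline $\psi_x^k$ is the continuous function on $\SG$ that equals $\delta_x$ on $\SG_k$ and is harmonic elsewhere. The splines of one level form a nonnegative partition of unity. For $n\ge k$, with sums over $y\in\SG_n$,
\begin{equation}\label{eq:spline}
\psi_x^k=\sum_y\psi_x^k(y)\psi^n_y,\qquad\sum_y\psi^k_x(y)=3^{n-k},\qquad\sum_y\psi^k_x(y)\Delta_nf(y)=\Big(\frac35\Big)^{n-k}\Delta_kf(x).
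\end{equation}
Let $\TV(f)$ denote the sum of $|f(x)-f(y)|$ over the edges of the domain of $f$.

\begin{lem}\label{lem:gamma}
There is $\Lambda\in[6/5,3/\sqrt5]$ such that $\Lambda^j\osc h\le\TV(h)\le4\Lambda^j\osc h$ for every harmonic function $h$ on a $j$-cell. We define $\gamma=\log\Lambda/\log3$.
\end{lem}
\begin{proof}
The seminorm $\frac12\TV(h)$ is the sum of the oscillations of $h$ on the $0$-cells. Let $a_j=\frac12\TV(h_j)$. By symmetry and scaling it suffices to consider corner values $(1,x,0)$ with $0\le x\le1$. The identities
\[
(1,x,0)=x(1,1,0)+(1-x)(1,0,0),\qquad(1,x,0)+(1,0,x)=(2-x)(1,0,0)+x(1,1,1)
\]
give $a_j/2\le\frac12\TV(h)\le a_j$. Applying this on the $k$-cells of a $(j+k)$-cell yields $a_ja_k/2\le a_{j+k}\le a_ja_k$. By Fekete's lemma, $\Lambda^j\le a_j\le2\Lambda^j$ for some $\Lambda$.

The oscillations of $h$ on the three largest subcells are at least $(3-x)/5$, $1/5$ and $(2+x)/5$. Hence $a_{j+1}\ge6a_j/5$. Finally, $h_j$ has energy $2(3/5)^j$, so $a_j\le C(9/5)^{j/2}$ by Cauchy--Schwarz.
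\end{proof}

\textbf{Tiles.} The $0$-cells of $Q$ are homothetic to $Q$. On each of them, place mass $c_i$ at the corner corresponding to $q_i$. We denote the sum of these masses by $[c_0,c_1,c_2]_Q$. The next lemma is a form of computations in \cite{HS,CK}.

\begin{lem}\label{lem:tiles}
On a $j$-cell $Q$ there are integer-valued functions $v_j,w_j\ge0$, vanishing at $q_1$ and $q_2$, such that
\[
\Delta_Qv_j=[1,1,1]_Q-3^{j+1}\delta_{q_0},\qquad\Delta_Qw_j=[1,0,0]_Q-3^j\delta_{q_0}.
\]
Moreover $v_j\le v_j(q_0)=5^j$, and $v_j\ge5^{j-1}$ on the $(j-1)$-cell at the apex when $j\ge1$.
\end{lem}
\begin{proof}
Take $v_0=\delta_{q_0}$ and $w_0=0$. In a $(j+1)$-cell, give each of the three $j$-cells the apex corresponding to $q_0$. On the two $j$-cells not containing $q_0$, put $v_{j+1}=v_j$ and $w_{j+1}=w_j$. On the third, put
\[
v_{j+1}=v_j+5^j+3\cdot5^jh_j,\qquad w_{j+1}=w_j+w_j(q_0)+5^jh_j .
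\]
The values agree at the midpoints. By \eqref{eq:flux}, the added harmonic terms move the negative point masses from the two midpoints adjacent to $q_0$ to $q_0$ itself. The bounds follow by induction.
\end{proof}

Place $v_j$ on two $j$-cells with common apex $b$, and extend it by zero. Then $3^{j+1}\delta_b+\frac12\Delta v_j$ equals $1/2$ at the outer corners, $1$ on the rest of $B(b,2^j)$, and $0$ elsewhere. Therefore
\begin{equation}\label{eq:ball}
u[3^{j+1}\delta_b]=v_j/2,\qquad\DD[3^{j+1}\delta_b]=B(b,2^j).
\end{equation}

\section{Comparison with the divisible sandpile}\label{sec:comp}

This section is deterministic, and $G$ is any graph satisfying \eqref{V} and \eqref{R}.

\begin{defn}
Let $\theta_0=(\kappa/2)^\beta/8$ and $\ell\ge1$. An aggregate is \emph{$\ell$-regular} if
\[
W(x,s)\le\theta_0\Phi(x,2s)+\nu(B(x,2s))+s^{\zeta+1/2}\qquad\text{for all }x\in G,\ s\ge\ell .
\]
\end{defn}
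The divisible sandpile is $1$-regular.

\subsection{Growth and density estimates}

\begin{lem}\label{lem:growth}
An $\ell$-regular aggregate satisfies $\Phi(z,s)\le C(U(z)+s^\beta)$ for all $z$ and all $s\ge\ell$.
\end{lem}
\begin{proof}
Let $B=B(z,s/\kappa)$ and $f=U+\Gr_B1-\Gr_B\xi+W(z,s/\kappa)$. Then $f\ge U$ everywhere, and $\Delta f=\nu-\sigma-1\le0$ in $B$. Lemma \ref{lem:pot} and regularity give
\[
\Phi(z,s)\le2f(z)\le C(U(z)+s^\beta)+4\theta_0\Phi(z,2s/\kappa).
\]
The number $A=\sup_{s\ge\ell}\Phi(z,s)/(U(z)+s^\beta)$ is finite, and the last inequality gives $A\le C+A/2$.
\end{proof}

The next lemma plays the role of the estimate on thin tentacles in \cite{JLS}.

\begin{lem}\label{lem:density}
Consider an $\ell$-regular aggregate, $z\in\supp\nu$ and $T\ge C\ell^{2\alpha}$. If $\sigma=0$ on $B(z,T)$, then $\nu(B(z,T))\ge cT^\alpha$.
\end{lem}
\begin{proof}
Put $M(s)=\nu(B(z,s))$ and $\vartheta(s)=M(s)/s^\alpha$. The path from $z$ to $\supp\sigma$ shows that $M(s)\ge\lfloor s\rfloor$ for $s\le T$.

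Suppose that $C\ell^\alpha\le s\le T$ and $\vartheta(s)\le\eps$, where $\eps$ is a small constant. Balls of radius $\rho=CM(s)^{1/\alpha}$ have more than $M(s)$ vertices, and $\ell\le\rho\le s/2$. So every point of $B(z,s/2)$ is within distance $\rho$ of a vertex where $\nu<1$, and hence $U=0$. Lemma \ref{lem:growth} gives $\Phi(z,s/2)\le CM(s)^{\beta/\alpha}$.

Test \eqref{eq:agg} against $\chi=\chi_{B(z,s/4)}$, and put $\kappa'=\kappa/4$. By \eqref{eq:W} and regularity,
\[
M(\kappa's)\le\langle\Delta\chi,U\rangle+\langle\chi,\xi\rangle\le Cs^{-\zeta}\big(\Phi(z,s/2)+W(z,s/4)\big)\le Cs^{-\zeta}M(s)^{\beta/\alpha}+C\sqrt s .
\]
Since $M(\kappa's)\ge\lfloor\kappa's\rfloor$, the last term can be absorbed on the left. As $\beta>\alpha$, for small $\eps$ we obtain
\[
\vartheta(\kappa's)\le C\vartheta(s)^{\beta/\alpha}\le(\kappa')^{2\alpha}\vartheta(s).
\]
If $\vartheta(T)\le\eps$, we can iterate this from $T$ until we reach some $s\in(\kappa'\sqrt T,\sqrt T]$. Then $M(s)\le\eps(s/T)^{2\alpha}s^\alpha<1$, which contradicts $M(s)\ge\lfloor s\rfloor$.
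\end{proof}

\subsection{Comparison of odometers}

For the rest of the section, $\sigma$ is supported in $B(o,r)$ and has at most $r^\alpha$ particles. We fix an $\ell$-regular aggregate $(U,\nu,\xi)$ with $\ell^{2\alpha}\le r$, and write $u=u[\sigma]$ and $V=U-u$. We call the powers of two \emph{dyadic}.

By Lemma \ref{lem:density} and conservation of mass, both $\supp\nu$ and $\DD$ lie in $B(o,r_*/4)$, where $r_*\in[r,Cr]$ is dyadic and depends only on $r$ and $G$. For $z\in B(o,r_*/2)$ and dyadic $T\in[1,r_*]$, define
\[
m(z,T)=\sum_{s\text{ dyadic},\ T\le s\le r_*}s^{-\zeta}W(z,s).
\]

\begin{prop}\label{prop:osc}
We have $\osc_{B(z,T)}V\le CT^\zeta m(z,T)$. In particular, $\|V\|_\infty\le CW(o,r_*)$.
\end{prop}
\begin{proof}
Fix $x,y\in B(z,T)$ and let $\Omega=\{V>0\}\setminus\{y\}$. On $\Omega$ we have $U>0$, so
\[
\Delta(V-\Gr_\Omega\xi)=1-\nu[\sigma]\ge0 .
\]
Outside $\Omega$ the function $V-\Gr_\Omega\xi$ is at most $V^+(y)$. The maximum principle gives
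\[
V^+(x)\le V^+(y)+|\Gr_\Omega\xi(x)|.
\]
On $\{V<0\}$ we have $u>0$, so the same argument applies to $V^-$ with $\Omega=\{V<0\}\setminus\{y\}$. We may also exchange $x$ and $y$. It therefore suffices to prove
\begin{equation}\label{eq:uniform}
|\Gr_\Omega\xi(x)|\le CT^\zeta m(z,T)\qquad\text{whenever }x\in\Omega\subseteq B(z,r_*)\setminus\{y\}.
\end{equation}

For dyadic $s\in[T,r_*]$, let $f_s=g_{\Omega\cap B(z,s)}(\cdot,x)$. Then $\Gr_\Omega\xi(x)=\langle\xi,f_{r_*}\rangle$, and $|\langle\xi,f_T\rangle|\le2W(z,T)$ by \eqref{eq:W}. The function $\Delta(f_{2s}-f_s)$ is the difference of two exit distributions of the walk from $x$. Since $y\notin\Omega$, the two exit points coincide if the walk visits $y$ before leaving $B=B(z,s)$. For $s\ge2T$, \eqref{eq:volt} and \eqref{R} therefore give
\[
\|\Delta(f_{2s}-f_s)\|_1\le2\Big(1-\frac{g_B(x,y)}{g_B(y,y)}\Big)\le\frac{2R(x,y)}{g_B(y,y)}\le C\Big(\frac Ts\Big)^\zeta .
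\]
The final bound is trivial for $s=T$. By \eqref{eq:W}, $|\langle\xi,f_{2s}-f_s\rangle|\le C(T/s)^\zeta W(z,2s)$, and summing over $s$ proves \eqref{eq:uniform}. For the last assertion take $z=o$ and $T=r_*$.
\end{proof}

\subsection{Comparison of domains}

\begin{prop}\label{prop:dom}
Let $t\in[\ell^{2\alpha},r]$ be dyadic. Suppose that $m(z,t)\le m$ for every $z\in B(o,r_*/2)$ with $U(z)u(z)=0$. Then
\[
d_H(\supp\nu,\DD)\le C\big(t+m^{1/\alpha}\big).
\]
Moreover, $\nu(z)=1$ whenever $u(z)>Cm\big(t+d(z,\{u=0\})\big)^\zeta$.
\end{prop}
\begin{proof}
Let $z$ belong to one of the two clusters, and suppose that $B(z,2T)$ misses the other, where $T\ge Ct$ is dyadic. Then $2T\le r_*$, $U(z)u(z)=0$, and $\sigma=0$ on $B(z,2T)$. Let $\chi=\chi_{B(z,T)}$. We apply Lemma \ref{lem:density} on $B(z,\kappa T)$ to the aggregate containing $z$. Since $\Delta\chi$ sums to zero, we get
\[
cT^\alpha\le|\langle\chi,\nu-\nu[\sigma]\rangle|=|\langle\Delta\chi,V-V(z)\rangle+\langle\chi,\xi\rangle|\le CT^{-\zeta}\big(\osc_{B(z,2T)}V+W(z,T)\big)\le Cm .
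\]
This proves the first claim.

For the second, suppose that $U(z)=0<u(z)$, and let $y$ be a nearest zero of $u$. Then $u(z)\le V(y)-V(z)$. Apply Proposition \ref{prop:osc} with the least dyadic $T\ge\max\{t,d(z,y)\}$.
\end{proof}

\section{Rate of convergence for the divisible sandpile}\label{sec:div}

\begin{lem}\label{lem:stab}
For nonzero, finitely supported $\tau,\tau':G\to[0,\infty)$ we have $\|\nu[\tau]-\nu[\tau']\|_1\le\|\tau-\tau'\|_1$ and
\[
d_H(\DD[\tau],\DD[\tau'])\le d_H(\supp\tau,\supp\tau')+C(1+\|\tau-\tau'\|_1)^{1/\alpha}.
\]
\end{lem}
\begin{proof}
Both final masses are dominated by $\nu[\max\{\tau,\tau'\}]$, so conservation of mass gives the first bound. Suppose that $z\in\DD[\tau]$ has distance more than $T+d_H(\supp\tau,\supp\tau')$ from $\DD[\tau']$, where $T\ge C$. Then $\tau$ and $\nu[\tau']$ vanish on $B(z,T)$, and Lemma \ref{lem:density} gives $cT^\alpha\le\|\tau-\tau'\|_1$. Exchange $\tau$ and $\tau'$ to finish.
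\end{proof}

In the rest of this section we work on the gasket, and $d_H$ is Euclidean. Let $\sigma$ be a nonzero finite measure with compact support, and put $u_n=u[\Pi_n\sigma]$.

\begin{lem}\label{lem:proj}
For $n\ge k$ we have $0\le5^{-n}u_n-5^{-k}u_k\le C5^{-k}$ on $\SG_k$, and
\[
d_H(\DD[\Pi_n\sigma],\DD[\Pi_k\sigma])\le C2^{-k}.
\]
\end{lem}
\begin{proof}
Let $f$ be the restriction of $5^{k-n}u_n$ to $\SG_k$. By \eqref{eq:spline},
\begin{equation}\label{eq:trace}
\Pi_k\sigma(x)+\Delta_kf(x)=3^{k-n}\sum_{y\in\SG_n}\psi_x^k(y)\,\nu[\Pi_n\sigma](y)\le1 .
\end{equation}
The least action principle gives $f\ge u_k$. If $f(x)>C$, then $u_n>0$ on both $(n-k)$-cells at $x$ by Lemma \ref{lem:growth}, so equality holds in \eqref{eq:trace}. Thus $f-u_k$ is subharmonic on $\{f>C\}$ and at most $C$ elsewhere. Hence $f-u_k\le C$.

A cluster $\DD[\tau]$ consists of $\supp\tau$, the set $\{u[\tau]>0\}$, and the neighbors of the latter. Also, $\supp\Pi_k\sigma$ is within Hausdorff distance $2^{-k}$ of $\supp\sigma$. So every point of $\DD[\Pi_k\sigma]$ is within $C2^{-k}$ of $\DD[\Pi_n\sigma]$.

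Conversely, let $z\in\DD[\Pi_n\sigma]$ have distance at least $CL2^{-k}$ from $\DD[\Pi_k\sigma]$, with $L$ large, and put $s=L2^{n-k}$. Consider an $(n-k)$-cell of $\SG_n$ that meets the graph ball $B(z,s+1)$. Both $u_k$ and $\Pi_k\sigma$ vanish at its corners, so $\Pi_n\sigma=0$ on it by \eqref{eq:spline}. Thus $u_n$ is subharmonic inside the cell and at most $C5^{n-k}$ at its corners, hence on the whole cell. With $\chi=\chi_{B(z,s)}$, Lemma \ref{lem:density} gives
\[
cs^\alpha\le\langle\chi,\nu[\Pi_n\sigma]\rangle=\langle\Delta_n\chi,u_n\rangle\le Cs^{-\zeta}5^{n-k}.
\]
Therefore $L\le C$.
\end{proof}

\begin{prop}\label{prop:div}
Problem \eqref{eq:obstacle} has a smallest continuous solution $u$, and $D$ is bounded. Under the hypotheses of Theorem \ref{thm:limit}, we have $\eps_n\to0$ and
\[
d_H(\DD[\sigma_n],S)\le C\eps_n,\qquad\max_{\SG_n}\big|5^{-n}u[\sigma_n]-u\big|\le C\eps_n^\zeta .
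\]
\end{prop}
\begin{proof}
Since $\|\Delta_nu_n\|_1\le2\cdot3^n\sigma(\SG)$, inequality \eqref{eq:holder} shows that the functions $5^{-n}u_n$ are uniformly $\zeta$-H\"older. By Lemma \ref{lem:proj}, they have uniformly bounded supports and increase to a function $u$, which extends continuously to $\SG$. Letting $n\to\infty$ in \eqref{eq:trace} shows that $u$ solves \eqref{eq:obstacle}. Any other solution dominates each $5^{-n}u_n$, by least action.

The sets $\{u_n>0\}$ increase to a dense subset of $D$, so $\DD[\Pi_n\sigma]\to S$. Lemma \ref{lem:proj} now gives $d_H(\DD[\Pi_k\sigma],S)\le C2^{-k}$.

For fixed $k$, weak convergence gives $\|\Pi_k\bar\sigma_n-\Pi_k\sigma\|_1\to0$. Hence $\eps_n\to0$. Let $k$ attain the minimum in the definition of $\eps_n$, and note that $\Pi_n\bar\sigma_n=\sigma_n$. We compare $\DD[\sigma_n]$ with $\DD[\Pi_k\bar\sigma_n]$ by Lemma \ref{lem:proj}, and the latter with $\DD[\Pi_k\sigma]$ by Lemma \ref{lem:stab}. This proves the first bound.

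By \eqref{eq:holder} and Lemma \ref{lem:stab},
\[
5^{-k}\|u[\Pi_k\bar\sigma_n]-u_k\|_\infty\le C3^{-k}\|\Pi_k\bar\sigma_n-\Pi_k\sigma\|_1\le C\eps_n^\alpha .
\]
Together with Lemma \ref{lem:proj}, this proves the second bound on $\SG_k$. H\"older continuity extends it to $\SG_n$.
\end{proof}

\section{Rate of convergence for rotor aggregation}\label{sec:rotor}

\subsection{Upper bound}

A full turn of a rotor contributes zero to \eqref{eq:xi}. As in \cite{LP09,HP}, only the last partial turn remains, so
\begin{equation}\label{eq:rotor}
|\langle\xi,f\rangle|\le2\sum_{x:\,U(x)>0}\ \sum_{y\sim x}|f(y)-f(x)| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rates}(b)]
We may assume that $r$ is large. By \eqref{eq:rotor}, Cauchy--Schwarz and Lemma \ref{lem:pot}(i),
\begin{equation}\label{eq:rotorW}
W(x,s)\le C\big(\nu(B(x,2s))\,s^\zeta\big)^{1/2}\le Cs^{\beta/2}.
\end{equation}
The first inequality shows that the aggregate is $\ell$-regular for a constant $\ell$. The second gives $m(z,t)\le Cr^{\alpha-\beta/2}$, because $\beta/2-\zeta=\alpha-\beta/2>0$. Proposition \ref{prop:dom}, with constant $t$, proves the general bound.

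On $\SG_0$, let $f=g_{B(x,2^k)}(\cdot,y)$. Let $f_j$ agree with $f$ at the corners of all $j$-cells and be harmonic inside them, so that $f_0=f$. Consider a $(j+1)$-cell $Q$, and let $Q^\circ$ be $Q$ without its corners. On $Q$ we have $f-f_{j+1}=-\Gr_{Q^\circ}\Delta f$, which is at most $C2^{j\zeta}\sum_{Q^\circ}|\Delta f|$ in absolute value.

The function $f_j-f_{j+1}$ is harmonic inside the three $j$-cells of $Q$ and equals $f-f_{j+1}$ at their corners. We apply Lemma \ref{lem:gamma} and sum over $Q$. Since $\|\Delta f\|_1\le2$, we obtain $\TV(f_j-f_{j+1})\le C2^{j\zeta}\Lambda^j$.

The function $f_k$ is bounded by $C2^{k\zeta}$ and is supported on boundedly many $k$-cells. Hence $\TV(f)\le C2^{k\zeta}\Lambda^k$. By \eqref{eq:rotor}, $s^{-\zeta}W(x,s)\le Cs^{\alpha\gamma}$ for dyadic $s$. Thus $m(z,t)\le Cr^{\alpha\gamma}$, and Proposition \ref{prop:dom} applies again.
\end{proof}

\subsection{Lower bound}\label{sec:H}

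Let $r=2^n$ and $B=B(0,r)\subset\SG_0$. Define $H=\pm\frac53(1-h_{n+1})$ on the two $(n+1)$-cells with apex $0$, with opposite signs on the two sides. Then $H$ is harmonic on $B(0,2r)$ except at the four outer corners, and $|H|\le5/3$. On $B$ it equals $\pm(1-h_n)$. By the maximum principle,
\begin{equation}\label{eq:H}
|H|\le9/25\ \text{ on }B(0,r/4),\qquad|H|\ge3/5\ \text{ outside }B(0,r/2).
\end{equation}
Paths leave $B$ only through its outer corners, so $|B(0,r+t)\setminus B|\le C(1+t)^\alpha$. Suppose that $0\le\nu\le1$ is supported in $B(0,r+t)$ with $0\le t<r$, and that its total mass differs from $|B|$ by at most $4$. Then $\|\nu-\one_B\|_1\le2\nu(B^c)+4$. Since $H$ is odd,
\begin{equation}\label{eq:moment}
|\langle H,\nu\rangle|=|\langle H,\nu-\one_B\rangle|\le C(1+t)^\alpha .
\end{equation}

\begin{prop}\label{prop:rotorlow}
For large $n$ there are $\sigma:B\to\{0,1,2\}$ and rotors such that $\RR=B$ and $\DD\not\subseteq B(0,r+cr^\gamma)$.
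\end{prop}
\begin{proof}
Degrees are at most four, so the edges of $B$ can be split into seven matchings. By Lemma \ref{lem:gamma}, one of them carries at least $c\Lambda^n$ of the total variation of $H$. For each edge $xy$ of this matching, labelled so that $H(x)\ge H(y)$, put $\sigma(x)=2$ and $\sigma(y)=0$. Let the first departure from $x$ go to $y$. Put $\sigma=1$ on the rest of $B$. Then $\RR=B$ and $\langle H,\sigma\rangle\ge c\Lambda^n=cr^{\alpha\gamma}$.

Suppose that $\DD\subseteq B(0,r+t)$ with $t<r$. Then $H$ is harmonic on the support of $u[\sigma]$, so $\langle H,\nu[\sigma]\rangle=\langle H,\sigma\rangle$. By \eqref{eq:moment}, $1+t\ge cr^\gamma$.
\end{proof}

\section{Rate of convergence for internal DLA}\label{sec:idla}

\subsection{Upper bound}

We use martingales built from Green functions, in the spirit of \cite{JLS}. Let $f$ be supported in $B(x,s)$, with $s\ge1$, and change by at most one along each edge. Then \eqref{eq:xi} is the final value of a martingale with increments bounded by $2$. Its predictable quadratic variation $\mathsf q(f)$ satisfies
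\[
\mathsf q(f)\le\sum_aU(a)\sum_{b\sim a}(f(b)-f(a))^2\le2\Phi(x,2s)\En(f).
\]
Since $e^y\le1+y+y^2$ for $|y|\le1$, the usual exponential supermartingale gives
\begin{equation}\label{eq:mart}
\Prob\big[|\langle\xi,f\rangle|\ge\theta\,\mathsf q(f)+a\big]\le2e^{-\theta a}\qquad\text{for }0<\theta\le1/2,\ a>0 .
\end{equation}
Throughout this subsection, $\sigma$ is supported in $B(o,r)$ and has at most $r^\alpha$ particles.

\begin{lem}\label{lem:reg}
With probability at least $1-C\exp(-cr^{1/(8\alpha)})$, internal DLA is $r^{1/(4\alpha)}$-regular.
\end{lem}
\begin{proof}
It suffices to consider integers $s\ge\lfloor r^{1/(4\alpha)}\rfloor$. For $f=g_{B(x,s)}(\cdot,y)$ we have $\mathsf q(f)\le C_1s^\zeta\Phi(x,2s)$, with $C_1\ge1$. Apply \eqref{eq:mart} with $\theta=\theta_0/(C_1s^\zeta)$ and $a=s^{\zeta+1/2}$. The failure probability is at most $2e^{-c\sqrt s}$. The error $\xi$ is always supported in $B(o,r+r^\alpha+1)$, so at most $C(r^\alpha+s)^{2\alpha}$ pairs $(x,y)$ matter. Sum over these pairs and over $s$.
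\end{proof}

A chaining argument removes the logarithm that a union bound would cost.

\begin{lem}\label{lem:chain}
If $s\ge1$, $A\ge s^\beta$ and $1\le\lambda\le s^{\alpha/2}$, then
\[
\Prob\big[\Phi(x,2s)\le A,\ W(x,s)>C\lambda\sqrt{As^\zeta}\,\big]\le Ce^{-\lambda^2/2}.
\]
\end{lem}
\begin{proof}
Let $B=B(x,s)$, and let $J$ be minimal with $2^J\ge2s+1$. For $0\le j\le J$, choose a maximal set $P_j\subseteq B$ with mutual distances at least $2^j$. Then $P_0=B$, $|P_J|=1$ and $|P_j|\le C2^{(J-j)\alpha}$. For $j<J$, link each $y\in P_j$ to some $y'\in P_{j+1}$ within distance $2^{j+1}$. Link the point of $P_J$ to some $y'\notin B$ within distance $2^J$.

For a link from $P_j$, let $f=g_B(\cdot,y)-g_B(\cdot,y')$. On the event $\{\Phi(x,2s)\le A\}$, \eqref{eq:volt} gives $\mathsf q(f)\le q_j:=C_2A2^{j\zeta}$. Put $\lambda_j=\lambda2^{(J-j)\zeta/4}$. If $C_2$ is large, then $\lambda_j/\sqrt{q_j}\le1/2$. Apply \eqref{eq:mart} with $\theta=\lambda_j/\sqrt{q_j}$ and $a=\lambda_j\sqrt{q_j}$. On this event, every link satisfies $|\langle\xi,f\rangle|\le2\lambda_j\sqrt{q_j}$, outside a set of probability at most
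\[
\sum_jC2^{(J-j)\alpha}e^{-\lambda_j^2}\le Ce^{-\lambda^2/2}.
\]
Each $g_B(\cdot,y)$ is a telescoping sum along a chain of links, and $\sum_j\lambda_j\sqrt{q_j}\le C\lambda\sqrt{As^\zeta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(a)]
Take $\delta=\min\{(2\alpha-\beta)/4,1/(20\alpha)\}$. We may assume that $r$ is large. We work on the event of Lemma \ref{lem:reg}, whose complement has probability at most $Ce^{-\lambda^2/2}$. Let $t$ be the least dyadic number with $t\ge\sqrt r$.

Since $U$ vanishes outside $B(o,r_*/4)$, Lemma \ref{lem:growth} gives $U\le Cr^\beta$. Apply Lemma \ref{lem:chain} to $B(o,r_*)$, and then Proposition \ref{prop:osc}. Outside a further event of probability $Ce^{-\lambda^2/2}$,
\begin{equation}\label{eq:sup}
\|U-u[\sigma]\|_\infty\le C\lambda r^{\beta-\alpha/2}.
\end{equation}
Now let $z\in B(o,r_*/2)$ satisfy $U(z)u[\sigma](z)=0$. Then $U(z)$ is at most the right side of \eqref{eq:sup}. By Lemma \ref{lem:growth},
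\[
\Phi(z,5s)\le A_s:=C\big(s^\beta+r^{\beta-\alpha/2+\delta}\big)\qquad\text{for }s\ge t.
\]

For each dyadic $s\in[t,r_*]$, cover $B(o,r_*/2)$ by at most $C(r_*/s)^\alpha$ deterministic balls $B(x,s)$. Apply Lemma \ref{lem:chain} to each $B(x,2s)$, with $A_s$ and with $\lambda_s=\lambda(r_*/s)^\delta\le s^{\alpha/2}$. The total failure probability is at most
\[
\sum_sC(r_*/s)^\alpha e^{-\lambda_s^2/2}\le Ce^{-\lambda^2/2}.
\]
If $z\in B(x,s)$, then $\Phi(x,4s)\le A_s$ and $W(z,s)\le2W(x,2s)$. On the remaining event, simultaneously for all $z$ as above,
\[
m(z,t)\le C\lambda\sum_s\Big(\frac rs\Big)^\delta\Big(s^{\alpha/2}+r^{(\beta-\alpha/2+\delta)/2}s^{-\zeta/2}\Big)\le C\lambda\big(r^{\alpha/2}+r^{\beta/4+\delta}\big)\le C\lambda r^{\alpha/2}.
\]
Proposition \ref{prop:dom} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The configuration $\sigma_n$ has size at most $r=C2^n$. Combine Proposition \ref{prop:div} with parts (a) and (b) of Theorem \ref{thm:rates}, taking $\lambda=2\sqrt{\log n}$. The exceptional probabilities are summable, so the Borel--Cantelli lemma applies under any coupling. The odometers differ from $u[\sigma_n]$ by $o(5^n)$. This follows from \eqref{eq:sup} for internal DLA, and from \eqref{eq:rotorW} and Proposition \ref{prop:osc} for rotors.
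\end{proof}

For $\sigma=|B(0,r)|\delta_0$ on $\SG_0$, only vertices of $B(0,r)$ emit mass in the divisible sandpile \cite[Theorem 1.1]{HS}. Taking $\lambda=2\sqrt{\log r}$, we find that almost surely
\[
\II\subseteq B\big(0,r+C\sqrt r(\log r)^{1/(2\alpha)}\big)\qquad\text{for all large integers }r .
\]

\subsection{Lower bound}

\begin{prop}\label{prop:idlalow}
Let $r=2^n$ be large. Let $\sigma:\SG_0\to\N_0$ be symmetric in the vertical axis and supported in $B(0,r/4)$, with $N$ particles, where $|N-3^{n+1}|\le2$. Then
\[
\Prob\big[\II\not\subseteq B(0,r+c\sqrt r)\big]\ge c .
\]
\end{prop}
\begin{proof}
Use the function $H$ of Section \ref{sec:H}. Modify the process by stopping every particle that reaches an outer corner of $B(0,2r)$. The two processes agree unless $\II$ contains such a corner.

Let $x_i$ and $Y_i$ be the initial and final positions of particle $i$, and put $X=\sum_iH(Y_i)$. By symmetry $\sum_iH(x_i)=0$. So $X$ is the sum of the $N$ bounded martingale differences $H(Y_i)-H(x_i)$, and $\E X^4\le CN^2$. At most $3^n+2$ of the $Y_i$ lie in $B(0,r/2)$. By \eqref{eq:H},
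\[
\E X^2=\sum_i\big(\E H(Y_i)^2-H(x_i)^2\big)\ge\frac9{25}(N-3^n-2)-\frac{81}{625}N\ge\frac N{10}.
\]
The Paley--Zygmund inequality gives $\Prob[|X|\ge c\sqrt N]\ge c$. If $\II\subseteq B(0,r+t)$ with $t<r$, then $X=\langle H,\one_\II\rangle$, and \eqref{eq:moment} gives $|X|\le C(1+t)^\alpha$. Since $N^{1/(2\alpha)}\ge c\sqrt r$, the claim follows.
\end{proof}

For $\sigma=3^{n+1}\delta_0$ we have $\DD=B(0,r)$ by \eqref{eq:ball}. Thus Propositions \ref{prop:rotorlow} and \ref{prop:idlalow} prove Theorem \ref{thm:rates}(c).

Proposition \ref{prop:idlalow} also applies to $|B(0,r)|\delta_0$, and to the discretization \eqref{eq:floor} of $9\cdot\one_{\TT_2}$, whose limit set is $\TT_0$ by \cite[Appendix A]{FHKS}. So the factor $2^{-n/2}$ in Theorem \ref{thm:limit} cannot be improved, even for the densities considered in \cite{FHKS}.

\section{Failure of the scaling limit for the Abelian sandpile}\label{sec:asm}

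On $\SG_n$, a vertex with at least four chips topples by sending one chip to each neighbor. The number of topplings at each vertex does not depend on their order. It is the smallest $f:\SG_n\to\N_0$ with $\sigma_n+\Delta f\le3$ \cite{FLP}.

Chen and Kudler-Flam \cite{CK} found that the single-source cluster on the gasket jumps at certain masses, and the tile $[2,1,1]$ below comes from their work. We prove directly the instance of this phenomenon that we need. We then construct a density for which the rounding in \eqref{eq:floor} falls on each side of the jump infinitely often.

\subsection{The effect of one chip}

In $\SG_n$, the set $\TT_k$ consists of two $(n-k)$-cells. We give both the apex $0$, place $v_{n-k}$, $w_{n-k}$ and tiles on both, and extend by zero. Let $\tau_n=[12,12,12]_{\TT_2}$.

\begin{prop}\label{prop:jump}
Let $n\ge3$. Let $\varphi\le5^{n-1}$ be integer valued and supported in $\TT_2$, and suppose that $\tau=\tau_n+\Delta\varphi\ge\delta_0$.
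\begin{enumerate}
\item[(i)] Starting from $\tau-\delta_0$, no chip leaves $\TT_0$.
\item[(ii)] Starting from $\tau$, the vertex $(9/8,0)$ receives a chip.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $f=v_n+w_n-12v_{n-2}$. By Lemma \ref{lem:tiles},
\[
\tau_n+\Delta f=\eta_0:=[2,1,1]_{\TT_0}.
\]
This configuration has four chips at the origin and at most three elsewhere. Outside $\TT_2$ we have $f\ge0$. At the outer corners of $\TT_2$ we have $f\ge v_n\ge5^{n-1}$, and at its other vertices $\Delta f=\eta_0-24<0$. Hence $f\ge5^{n-1}$ on $\TT_2$, and $f-\varphi\ge0$ everywhere.

Since $\tau-\delta_0+\Delta(f-\varphi)\le3$, the number of topplings is at most $f-\varphi$. This function vanishes at the outer corners of $\TT_0$ and beyond, which proves (i).

(ii) We describe the construction on the right half of $\TT_0$ and reflect it to the left half. Let $q_0=0$, $q_1$, $q_2$ be the corners. Let $p_1,p_2,p_0$ be the midpoints of $q_0q_1$, $q_0q_2$, $q_1q_2$. The three $(n-1)$-cells, with ordered corners, are
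\[
Q_0=(q_0,p_1,p_2),\qquad Q_1=(q_1,p_1,p_0),\qquad Q_2=(q_2,p_2,p_0).
\]
Define $\phi=P$ on $Q_0$, and $\phi=P-v_{n-1}+2w_{n-1}$ on $Q_i$ for $i=1,2$, using the apex $q_i$. Choose the integer $P$ so that $\phi(q_1)=\phi(q_2)=0$, and put $\phi=0$ outside $\TT_0$. By Lemma \ref{lem:tiles},
\[
\Delta_{Q_i}\phi=[1,-1,-1]_{Q_i}+3^{n-1}\delta_{q_i}\qquad(i=1,2).
\]
In the chosen order of corners, $Q_i$ contributes $[1,2,1]_{Q_i}$ to $\eta_0$ for $i=1,2$. So for $F=f-\varphi+\phi$, the right half contributes
\[
[2,1,1]_{Q_0}+[2,1,0]_{Q_1}+[2,1,0]_{Q_2}+3^{n-1}(\delta_{q_1}+\delta_{q_2})
\]
to the configuration $\eta:=\tau+\Delta F$.

Let $\pi$ be affine on each $Q_i$, with value $0$ at $q_0,q_1,q_2$ and values $1,2,3$ at $p_1,p_2,p_0$. In every $0$-cell, $\pi$ increases strictly along the three ordered corners. These corners have $2$, $1$ and $0$ higher neighbors within the cell. Therefore
\begin{equation}\label{eq:burn}
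\eta(x)\ge\#\{y\in\TT_0:\ y\sim x,\ \pi(y)>\pi(x)\}\qquad(x\in\TT_0).
\end{equation}

Let $\Omega$ be the set of vertices of $\TT_0$ other than its outer corners. Stabilize $\tau$ in $\Omega$ only, and let $U'$ count the topplings. We claim that $U'\ge F$; the argument is Dhar's burning test \cite{Dhar}. Otherwise $F-U'$ has a positive maximum, attained on a set $A\subseteq\Omega$. Choose $x\in A$ minimizing $\pi$, and let $k$ be the number of its neighbors in $A$. Then $\eta(x)\ge k$ by \eqref{eq:burn}, and $\Delta(U'-F)(x)\ge4-k$ by integrality. Thus $\tau(x)+\Delta U'(x)\ge4$, contradicting stability.

Both $U'$ and $F$ vanish outside $\Omega$. So the corner $b=(1,0)$ now holds at least $\eta(b)\ge3^{n-1}$ chips. Complete the stabilization, and let $U''$ count the remaining topplings. Then $3^{n-1}\delta_b+\Delta U''\le3$, so $U''/3\ge u[3^{n-2}\delta_b]$ by least action. By \eqref{eq:ball}, each outer corner of the graph ball $B(b,2^{n-3})$ has a neighbor that topples. One of these corners is $(9/8,0)$.
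\end{proof}

\subsection{Construction of the density}

\begin{proof}[Proof of Theorem \ref{thm:asm}]
For $i\ge1$, let $z_i=(2^{-4i-1},0)$. Let $K_i^-$ and $K_i^+$ be the two triangles of side $2^{-4i-2}$ that meet at $z_i$, with $K_i^-$ closer to the origin. Let $L_i^\pm\subset K_i^\pm$ be the triangles of half that side containing $z_i$. Put
\[
b_i=\big(2\cdot\one_{K_i^-}-10\cdot\one_{L_i^-}\big)-\big(2\cdot\one_{K_i^+}-10\cdot\one_{L_i^+}\big),\qquad\sigma=24\cdot\one_{\TT_2}+\sum_{i\ge1}b_i .
\]
The supports of the $b_i$ are disjoint subsets of $\TT_2$. So $16\le\sigma\le32$ on $\TT_2$, and $\sigma=0$ elsewhere. The set of discontinuities is countable.

We compute the means in \eqref{eq:floor} before rounding. If $K$ is a triangle of side at least $2^{-n}$, then $2\cdot\one_K$ contributes $[1,1,1]_K$. In particular, $24\cdot\one_{\TT_2}$ contributes $\tau_n$. For $b_i$ we need three cases.

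\emph{Case $n<4i$.} The support of $b_i$ lies in the averaging set of the origin, and $\int b_i\,d\mu=0$. The contribution is zero.

\emph{Case $n=4i$.} The triangle $K_i^-$ makes up one sixth of the averaging set of the origin, and $b_i$ has mean $-4/3$ on it. Likewise, $K_i^+$ makes up one sixth of the averaging set of $x_n=(2^{-n},0)$, and $b_i$ has mean $4/3$ there. The contribution is $\frac29(\delta_{x_n}-\delta_0)$.

\emph{Case $n\ge4i+3$.} Let $j=n-4i-2$. On $K_i^-$ define $\varphi_i=v_j-5v_{j-1}$, where both functions have apex $z_i$, and $v_{j-1}$ is extended by zero outside $L_i^-$. It vanishes at all three corners of $K_i^-$, and
\[
\Delta_{K_i^-}\varphi_i=[1,1,1]_{K_i^-}-5[1,1,1]_{L_i^-}+2\cdot3^j\delta_{z_i}.
\]
Use the negative of the same function on $K_i^+$, and zero elsewhere. The point masses at $z_i$ cancel, so $b_i$ contributes exactly $\Delta\varphi_i$. The function $\varphi_i$ is integer valued, and $|\varphi_i|\le5^j$.

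Let $\varphi$ be the sum of the $\varphi_i$ with $4i+3\le n$. Taking integer parts, we obtain
\[
\sigma_n=\tau_n+\Delta\varphi-\delta_0\quad\text{if }n\equiv0\pmod4,\qquad\sigma_n=\tau_n+\Delta\varphi\quad\text{if }n\equiv3\pmod4 .
\]
In both cases $\varphi$ satisfies the hypotheses of Proposition \ref{prop:jump}, and the theorem follows.
\end{proof}

\textbf{Comments and further questions.} The exponent $\gamma$ is defined by a limit, and we do not know a closed formula for it. Optimality in Theorem \ref{thm:rates} is proved only on the gasket, and only for the worst initial configuration; particular sources can do better, as rotor aggregation from the origin shows \cite{CK}. The density in Theorem \ref{thm:asm} is tuned to a jump of the Abelian sandpile. We leave open whether the Abelian sandpile has a scaling limit for generic densities, or for all densities that are constant on the triangles of some fixed side.

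\begin{thebibliography}{99}
\small
\bibitem{BB} M.~T. Barlow and R.~F. Bass. Random walks on graphical Sierpinski carpets. In \emph{Random Walks and Discrete Potential Theory}, Cambridge Univ. Press, 1999.
\bibitem{BCK} M.~T. Barlow, T. Coulhon and T. Kumagai. Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs. \emph{Comm. Pure Appl. Math.} 58 (2005).
\bibitem{CHST} J.~P. Chen, W. Huss, E. Sava-Huss and A. Teplyaev. Internal DLA on Sierpinski gasket graphs. In \emph{Analysis and Geometry on Graphs and Manifolds}, Cambridge Univ. Press, 2020.
\bibitem{CK} J.~P. Chen and J. Kudler-Flam. Laplacian growth and sandpiles on the Sierpi\'nski gasket: limit shape universality and exact solutions. \emph{Ann. Inst. Henri Poincar\'e D} 7 (2020), 585--664.
\bibitem{Dar} D. Darrow. A convergence rate for extended-source internal DLA in the plane. arXiv:2009.09159.
\bibitem{Dhar} D. Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64 (1990).
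\bibitem{DF} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991).
\bibitem{FLP} A. Fey, L. Levine and Y. Peres. Growth rates and explosions in sandpiles. \emph{J. Stat. Phys.} 138 (2010).
\bibitem{FHKS} U. Freiberg, N. Heizmann, R. Kaiser and E. Sava-Huss. Internal aggregation models with multiple sources and obstacle problems on Sierpi\'nski gaskets. \emph{J. Fractal Geom.} 11 (2024), 111--160. arXiv:2212.11647.
\bibitem{Hei} N. Heizmann. On the fluctuations of internal DLA on the Sierpinski gasket graph. arXiv:2105.09745.
\bibitem{HP} A.~E. Holroyd and J. Propp. Rotor walks and Markov chains. \emph{Contemp. Math.} 520 (2010), 105--126.
\bibitem{HS} W. Huss and E. Sava-Huss. Divisible sandpile on Sierpinski gasket graphs. \emph{Fractals} 27 (2019). arXiv:1702.08370.
\bibitem{JLS} D. Jerison, L. Levine and S. Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} 25 (2012).
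\bibitem{Jones} O.~D. Jones. Transition probabilities for the simple random walk on the Sierpinski graph. \emph{Stochastic Process. Appl.} 61 (1996).
\bibitem{KSU} R. Kaiser, E. Sava-Huss and J. \"Uberbacher. Limit shape, avalanches, and stabilisation of abelian sandpiles on comb lattices. arXiv:2609.21359.
\bibitem{LBG} G.~F. Lawler, M. Bramson and D. Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20 (1992).
\bibitem{LP09} L. Levine and Y. Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} 30 (2009).
\bibitem{LP10} L. Levine and Y. Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.} 111 (2010).
\bibitem{PS} W. Pegden and C.~K. Smart. Convergence of the Abelian sandpile. \emph{Duke Math. J.} 162 (2013).
\bibitem{Survey} E. Sava-Huss. From fractals in external DLA to internal DLA on fractals. arXiv:1902.03800.
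\bibitem{Str} R.~S. Strichartz. \emph{Differential Equations on Fractals: A Tutorial}. Princeton Univ. Press, 2006.
\end{thebibliography}

\end{document}
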